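\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\emptyset=\varnothing
\let\setminus=\smallsetminus
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\begin{document}

\title[A short proof of the local Katona theorem]
{A short proof of the local version of Katona's intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Katona, an intersecting family $\cF\subseteq[n]^{(k)}$ is never larger than its shadow $\partial\cF$.
Towards a conjecture of Frankl, Sales and Sch\"ulke showed that for $n>\binom{k+1}{2}$ the same inequality holds for the link of some vertex.
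We give a short proof of their theorem that uses no outside result, not even Katona's.
Its core is the inequality $|\partial\cF||\partial\cG|\geq|\cF||\cG|$ for cross-intersecting families, which we obtain by sorting pairs of sets according to their differences.
The argument also gives stronger forms of their theorems on links of larger sets and on cross-intersecting families.
\end{abstract}

\maketitle

\section{Introduction}

Let $n$, $k$ and $\ell$ denote positive integers.
All our families consist of subsets of $[n]=\{1,\dots,n\}$, and $[n]^{(k)}$ is the family of those with $k$ elements.
Two families $\cF$ and $\cG$ are \emph{cross-intersecting} if each member of $\cF$ meets each member of $\cG$.
If this holds with $\cG=\cF$, then $\cF$ is \emph{intersecting}; in particular, $\emptyset\notin\cF$.
The \emph{shadow} of $\cF$ and its \emph{link} at a set $A$ are
\[
\partial\cF=\{F\setminus\{x\}: x\in F\in\cF\}
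\qquad\text{and}\qquad
\cF(A)=\{F\setminus A: A\subseteq F\in\cF\}\,.
\]
We abbreviate $\cF(\{x\})$ to $\cF(x)$ and $\partial(\cF(A))$ to $\partial\cF(A)$.

The basic result on shadows of intersecting families goes back to Katona.

\begin{theorem}[\cite{K64}]\label{thm:Katona}
Every intersecting family $\cF\subseteq[n]^{(k)}$ has $|\partial\cF|\geq|\cF|$.
\end{theorem}

This is usually proved by shifting or by linear algebra, see for instance \cite{F91} and \cite{GLX}, respectively.
Refinements for large families can be found in \cite{FK,LM}.
Frankl extended the theorem to pairs of families.

\begin{theorem}[\cite{F76}]\label{thm:Frankl}
If $\cF\subseteq[n]^{(k)}$ and $\cG\subseteq[n]^{(\ell)}$ are cross-intersecting, then $|\partial\cF|\geq|\cF|$ or $|\partial\cG|\geq|\cG|$.
\end{theorem}

He later conjectured \cite{F21} that for $n>2k$ the inequality of Theorem~\ref{thm:Katona} is inherited by the link of some vertex, and he made a similar conjecture about Theorem~\ref{thm:Frankl}.
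Sales and Sch\"ulke confirmed these conjectures in the following ranges.

\begin{theorem}[\cite{SS}]\label{thm:main}
If $n>\binom{k+1}{2}$, then every intersecting family $\cF\subseteq[n]^{(k)}$ has a vertex $x\in[n]$ with $|\partial\cF(x)|\geq|\cF(x)|$.
\end{theorem}

\begin{theorem}[\cite{SS}]\label{thm:cross}
If $n>k\ell$ and $\cF\subseteq[n]^{(k)}$, $\cG\subseteq[n]^{(\ell)}$ are cross-intersecting, then some $x\in[n]$ satisfies $|\partial\cF(x)|\geq|\cF(x)|$ or $|\partial\cG(x)|\geq|\cG(x)|$.
\end{theorem}

The purpose of this note is to give a simpler proof of these theorems.
As in \cite{SS}, they follow from statements about links of sets of all sizes, for which we need one definition.

\begin{dfn}
A family $\cH$ is \emph{deficient} if $|\partial\cH|<|\cH|$.
A family is \emph{expanding} if none of its subfamilies is deficient.
\end{dfn}

The next two results are Theorems~1.6 and~1.7 of \cite{SS} with a stronger conclusion.
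The links are shown there to be \emph{pseudo-intersecting}, which rules out deficiency only for subfamilies induced on a set of vertices.

\begin{theorem}\label{thm:general}
For every intersecting family $\cF\subseteq[n]^{(k)}$ there is a chain $M_1\subseteq\dots\subseteq M_{k+1}=[n]$ with $|M_i|\geq n-\sum_{j=i}^{k}j$ such that $\cF(A)$ is expanding whenever $A\subseteq M_i$ and $|A|\geq i$.
\end{theorem}

The case $i=1$ shows that at most $\binom{k+1}{2}$ vertices have a deficient link, and Theorem~\ref{thm:main} follows.
In the same way, Theorem~\ref{thm:cross} follows by taking $x\in M_1$ in the next result.

\begin{theorem}\label{thm:crossgeneral}
For all cross-intersecting families $\cF\subseteq[n]^{(k)}$ and $\cG\subseteq[n]^{(\ell)}$ there is a chain $M_1\subseteq\dots\subseteq M_{k+1}=[n]$ with $|M_i|\geq n-(k+1-i)\ell$ such that
\begin{itemize}
\item $\cF(A)$ is expanding whenever $A\subseteq M_i$ and $|A|\geq i$, or
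\item $\cG(B)$ is expanding whenever $B\subseteq M_2$.
\end{itemize}
\end{theorem}

The proof in \cite{SS} takes Theorem~\ref{thm:Frankl} as a black box.
Our new ingredient is a count of pairs (Lemma~\ref{lem:product}) that proves in a few lines both Theorem~\ref{thm:Katona} and a product inequality stronger than Theorem~\ref{thm:Frankl}.
Sorting pairs of sets by their union and intersection is a familiar device in the study of correlation inequalities.
Here we sort them by their two differences, and we are not aware of an earlier occurrence of this argument or of the product inequality.

The idea of constructing the chain from the top, by deleting one small set at each step, is due to Sales and Sch\"ulke, and the two parts of Lemma~\ref{lem:heavy} play the roles of their Lemma~2.1 and Claim~3.1.
However, we track the deficient families rather than the pseudo-intersecting ones.
A single partition then replaces their vertex-by-vertex induction, and the only thing to be maintained along the chain is a bound on the size of certain sets.

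Frankl's conjectures arose in his work \cite{F21} on a conjecture of Kiselev, Kupavskii and Patk\'os about the minimum degree of antichains with bounded unions; see \cite{SS} for the consequence of Theorem~\ref{thm:main} for that problem.
We do not improve the ranges of $n$ in Theorems~\ref{thm:main} and~\ref{thm:cross}.

\section{Tools}

We begin with the product inequality.
The families in it need not be uniform.

\begin{lemma}\label{lem:product}
If $\cF$ and $\cG$ are cross-intersecting, then $|\partial\cF||\partial\cG|\geq|\cF||\cG|$.
In particular, $\cF$ and $\cG$ are not both deficient.
\end{lemma}

\begin{proof}
For disjoint sets $A,B\subseteq[n]$ put
\[
\cJ_{A,B}=\{I\subseteq[n]\setminus(A\cup B): A\cup I\in\cF\text{ and }B\cup I\in\cG\}\,.
\]
This family is intersecting, since $I\cap I'=(A\cup I)\cap(B\cup I')\neq\emptyset$ for all $I,I'\in\cJ_{A,B}$.
Every ordered pair of sets can be written in exactly one way as $(A\cup I,B\cup I)$ with $A$, $B$, $I$ pairwise disjoint.
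The pair lies in $\cF\times\cG$ if and only if $I\in\cJ_{A,B}$, and it lies in $\partial\cF\times\partial\cG$ if $I\in\partial\cJ_{A,B}$.
Hence
\begin{equation}\label{eq:pairs}
|\partial\cF||\partial\cG|-|\cF||\cG|\geq\sum_{A\cap B=\emptyset}\bigl(|\partial\cJ_{A,B}|-|\cJ_{A,B}|\bigr)\,.
\end{equation}

It therefore suffices to prove Katona's inequality $|\partial\cH|\geq|\cH|$ for every non-empty intersecting family $\cH$.
We use induction on the size of the ground set and apply \eqref{eq:pairs} with $\cF=\cG=\cH$.
Then $\cJ_{\emptyset,\emptyset}=\cH$, while every other $\cJ_{A,B}$ lives on a smaller ground set and so contributes a non-negative term.
Thus
\[
|\partial\cH|^2-|\partial\cH|\geq|\cH|^2-|\cH|\,.
\]
Both $|\cH|$ and $|\partial\cH|$ are at least $1$, and $z^2-z$ is strictly increasing for $z\geq1$.
So $|\partial\cH|\geq|\cH|$.
\end{proof}

Next we split a family according to the traces of its members on a set $M$.
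For $A\subseteq M\subseteq[n]$ let
\[
\cF_M(A)=\{F\setminus M: F\in\cF\text{ and }F\cap M=A\}\,,
\]
and call $A$ \emph{$\cF$-heavy in $M$} if $\cF_M(A)$ has a deficient subfamily.
Deficient families are non-empty, so an $\cF$-heavy set is contained in a member of $\cF$.

\begin{lemma}\label{lem:heavy}
Let $\cF$ and $\cG$ be families and let $L\subseteq M\subseteq[n]$.
\begin{enumerate}
\item[(a)] If $A$ is $\cF$-heavy in $L$, then $A=A'\cap L$ for some set $A'$ that is $\cF$-heavy in $M$.
\item[(b)] If $\cF$ and $\cG$ are cross-intersecting, $A$ is $\cF$-heavy in $M$, and $B$ is $\cG$-heavy in $M$, then $A\cap B\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\cH\subseteq\cF_L(A)$ be deficient.
The sets $C\cup R$ with $C\subseteq M\setminus L$ and $R\in\partial(\cH_M(C))$ are distinct members of $\partial\cH$, so
\[
\sum_{C\subseteq M\setminus L}|\partial(\cH_M(C))|\leq|\partial\cH|<|\cH|=\sum_{C\subseteq M\setminus L}|\cH_M(C)|\,.
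\]
Hence some $\cH_M(C)$ is deficient.
As $\cH_M(C)\subseteq\cF_M(A\cup C)$, we can take $A'=A\cup C$.

(b) If $A\cap B=\emptyset$, then $S\cap T=(A\cup S)\cap(B\cup T)\neq\emptyset$ for all $S\in\cF_M(A)$ and $T\in\cG_M(B)$.
By Lemma~\ref{lem:product}, these two families cannot both have a deficient subfamily.
\end{proof}

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:crossgeneral}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We choose $M_{k+1},M_k,\dots,M_1$ in turn so that
\begin{equation}\label{eq:small}
\text{every $\cF$-heavy set in $M_i$ has fewer than $i$ elements.}
\end{equation}
This holds for $M_{k+1}=[n]$.
Suppose that $M_{i+1}$ has been chosen.
If no set is $\cF$-heavy in it, let $M_i=M_{i+1}$.
Otherwise pick such a set $B$ and let $M_i=M_{i+1}\setminus B$.
By Lemma~\ref{lem:heavy} with $\cG=\cF$, every $\cF$-heavy set in $M_i$ has the form $A'\setminus B$, where $A'$ is $\cF$-heavy in $M_{i+1}$ and meets $B$.
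Since $|A'\setminus B|<|A'|\leq i$, we obtain \eqref{eq:small}.
This step deletes $|B|\leq i$ vertices, so $|M_i|\geq n-\sum_{j=i}^kj$.

Finally, suppose that $A\subseteq M_i$ and that $\cF(A)=\cF_A(A)$ is not expanding.
Then $A$ is $\cF$-heavy in $A$, so by Lemma~\ref{lem:heavy}(a) it is contained in an $\cF$-heavy set in $M_i$.
Now \eqref{eq:small} gives $|A|<i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossgeneral}]
Again start from $M_{k+1}=[n]$, but now obtain $M_i$ by deleting a set $B$ that is $\cG$-heavy in $M_{i+1}$.
Each step deletes at most $\ell$ vertices, and it preserves \eqref{eq:small} by Lemma~\ref{lem:heavy}, exactly as above.
If all $k$ steps can be carried out, then the last paragraph of the previous proof gives the first alternative.

Otherwise, for some $i\in[k]$ no set is $\cG$-heavy in $M_{i+1}$, and we put $M_1=\dots=M_i=M_{i+1}$.
Then no set is $\cG$-heavy in $M_2$.
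By Lemma~\ref{lem:heavy}(a), no $B\subseteq M_2$ is $\cG$-heavy in $B$, which is the second alternative.
\end{proof}

\end{document}
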